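\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={5.9in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\q}{q^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the universal lower bound\\ for the modularity of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agdur, Kam\v{c}ev and Skerman showed that a sparse graph of average degree $\bar d$ has modularity $\Omega(\bar d^{-1/2})$, provided that the vertices of degree $O(\bar d)$ carry a fraction of the volume bounded away from one half from above. We give a self-contained proof of their theorem in about a page. It raises the constant from $0.26$ to $1/\pi$, and extends the range from $\bar d=o(n^{1/10})$ to $\bar d=o(n^{2/3})$, where the exponent is best possible.

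The proof uses one random hyperplane cut, with vectors of the kind used by Carlson et al.\ for maximum cuts and by R\"aty, Sudakov and Tomon for bisections.
\end{abstract}

\section{Introduction}

Networks that arise in applications often split into groups with many internal links and few links between them. A standard way to quantify this is the \emph{modularity} of Newman and Girvan~\cite{NG}. Let $G=(V,E)$ be a simple graph with $n$ vertices, $m\ge1$ edges, degrees $d_v$, average degree $\bar d=2m/n$ and maximum degree $\Delta$. For $A\subseteq V$, write $e(A)$ for the number of edges inside $A$, and $\vol(A)=\sum_{v\in A}d_v$. A partition $\cA$ of $V$ receives the score
\[
q_\cA(G)=\frac1m\sum_{A\in\cA}e(A)-\frac1{4m^2}\sum_{A\in\cA}\vol(A)^2 .
\]
The two terms are known as the \emph{edge contribution} and the \emph{degree tax}. The modularity $\q(G)$ is the largest score of any partition. It is non-negative, since the one-part partition scores zero.

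To read a given value of $\q(G)$ as evidence of communities, one must know how much modularity is forced by the degrees alone. Agdur, Kam\v{c}ev and Skerman~\cite{AKS} showed that order $\bar d^{-1/2}$ is forced, unless the vertices of large degree hold about half the volume or more. We give a short proof of their theorem, in the following stronger form. Asymptotics are as $n\to\infty$, and Proposition~\ref{prop:main} gives a version with explicit errors.

\begin{theorem}\label{t:main}
Fix $C>1$ and $\gamma>0$. Let $G$ be a graph with $n$ vertices, $m$ edges and average degree $\bar d\ge1$, in which the set $L=\{v: d_v<C\bar d\}$ satisfies $\vol(L)\ge(1+\gamma)m$. If $\Delta=o(n\sqrt{\bar d})$ and $\bar d=o(n^{2/3})$, then
\[
\q(G)\ge\frac{\gamma}{\pi\sqrt{C\bar d}}\,(1-o(1)).
\]
\end{theorem}

Theorem~1.1 of~\cite{AKS} is this statement with $0.26$ in place of $1/\pi=0.318\ldots$, under the stronger assumptions $\Delta=o(n)$ and $\bar d^{10}=o(n)$. Our condition on $\Delta$ holds automatically when $\bar d\to\infty$.

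\paragraph{Modularity results.}
Before~\cite{AKS}, the general lower bound for graphs of sublinear maximum degree was about $2/\bar d$, due to Ostroumova Prokhorenkova, Pra{\l}at and Raigorodskii~\cite{OPR}. Lower bounds of order $\bar d^{-1/2}$ were known for sparse regular graphs~\cite{DD}, for binomial random graphs~\cite{MS20} and for preferential attachment graphs~\cite{OPR}. In~\cite{AKS}, the general theorem is applied to power-law degree sequences and to a wider family of attachment models. See~\cite{MS25} for a survey.

\paragraph{Tightness of Theorem~\ref{t:main}.}
As observed in~\cite{AKS}, unbalanced complete bipartite graphs show that $\gamma>0$ is needed, and random regular graphs~\cite{MS18} show that the order $\bar d^{-1/2}$ is correct.

The exponent $2/3$ cannot be increased either. For $n^{2/3}\le d\le n^{3/4}$ there are graphs with all degrees $(1+o(1))d$ whose second adjacency eigenvalue is at most some $\lambda=O(n/d)$, see~\cite[Section~1.4]{RST}. If $\delta$ is the minimum degree, then by the Courant--Fischer theorem the normalised adjacency matrix has second eigenvalue at most $\lambda/\delta$. Hence $2e(A)\le \vol(A)^2/(2m)+(\lambda/\delta)\vol(A)$ for every set $A$. Summing over the parts of a partition gives $\q(G)\le\lambda/\delta=O(n/d^2)$, which is $o(d^{-1/2})$ once $d/n^{2/3}\to\infty$.

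\subsection{Key techniques}

\paragraph{One random cut.}
The proof in~\cite{AKS} rests on a bisection theorem of Alon~\cite{Alon}. It builds a matching that avoids short alternating cycles and pairs vertices of similar degree, balances the volumes with a load-balancing lemma, and then distributes the remaining vertices in a separate random stage.

We replace all of these steps, including Alon's theorem, by one rule. Each vertex draws a standard Gaussian. A vertex of $L$ adds to it $(C\bar d)^{-1/2}$ times the sum of the Gaussians of its neighbours in $L$. The sign of the result decides the side of the vertex. All correlations are then non-negative, so short cycles do no harm, and a second moment shows that the volumes are already balanced well enough.

\paragraph{Origin of the method.}
The rule is an instance of the hyperplane rounding of Goemans and Williamson~\cite{GW}. Carlson, Kolla, Li, Mani, Sudakov and Trevisan~\cite{CKLMST} rounded explicit vectors of this shape, with negative weights on the neighbours, to find large cuts. Lyons~\cite{Lyons} used signs of local Gaussian sums for bisections of graphs of large girth. Rounding has also been used in algorithms for maximising modularity~\cite{AK,KMM}.

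The closest work is that of R\"aty, Sudakov and Tomon~\cite{RST} and of R\"aty and Tomon~\cite{RT}. They use positive weights to extend Alon's theorem, and compare the inner products along edges with the sum of all inner products. We take this idea from them, and the threshold $n^{2/3}$ also appears there. Their results measure sets by cardinality and have unspecified constants, so they do not give Theorem~\ref{t:main} as stated. What we add is that, after weighting by degrees and leaving the vertices outside $L$ uncoupled, the same comparison bounds the modularity directly and with a good constant. Sections~\ref{sec:signs} and~\ref{sec:mod} contain the whole proof, and rely on no result from these papers.

\section{Volume-balanced random signs}\label{sec:signs}

Let $g\in\R^V$ have independent standard Gaussian coordinates. We start with a consequence of the classical formula behind hyperplane rounding.

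\begin{lemma}\label{lem:round}
If $x,y\in\R^V$ have non-negative coordinates and lengths in $[1,\sqrt2]$, then
\[
\frac1\pi\ip xy\;\le\;\E\big[\sgn\ip gx\,\sgn\ip gy\big]\;\le\;\ip xy .
\]
\end{lemma}

\begin{proof}
Write the angle between $x$ and $y$ as $\pi/2-t$, where $t\in[0,\pi/2]$. The projection of $g$ onto a plane containing $x$ and $y$ has a uniformly random direction, and the two signs differ on two arcs of directions, each of length $\pi/2-t$. So they differ with probability $1/2-t/\pi$, and the expectation equals $2t/\pi$. Now $\frac2\pi\sin t\le\frac2\pi t\le\sin t$, and $\sin t=\ip xy/(\|x\|\|y\|)$ lies between $\frac12\ip xy$ and $\ip xy$.
\end{proof}

\begin{prop}\label{prop:signs}
Let $D\ge1$, $L=\{v:d_v<D\}$ and $H=V\setminus L$. There are random signs $\sigma_v\in\{-1,1\}$, $v\in V$, such that
\begin{enumerate}
\item $\displaystyle \E\sum_{uv\in E}\sigma_u\sigma_v\ge\frac{2e(L)}{\pi\sqrt D}$, and
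\item $\displaystyle \E\Big(\sum_{v\in V}d_v\sigma_v\Big)^2\le 4D^2\vol(L)+\sum_{v\in H}d_v^2$.
\end{enumerate}
\end{prop}

\begin{proof}
For $v\in L$, let $N_v$ be the set of neighbours of $v$ in $L$, and for $v\in H$ let $N_v=\emptyset$. Writing $\one_A\in\R^V$ for the indicator vector of $A$, set
\[
x_v=\one_{\{v\}}+D^{-1/2}\one_{N_v}\qquad\text{and}\qquad\sigma_v=\sgn\ip g{x_v}.
\]
Since $\|x_v\|^2=1+|N_v|/D\in[1,2]$, Lemma~\ref{lem:round} applies to any two of these vectors, equal or not.

Every edge $uv$ has $\ip{x_u}{x_v}\ge0$. If $uv$ lies inside $L$, then the coordinates $u$ and $v$ each contribute $D^{-1/2}$, so $\ip{x_u}{x_v}\ge2/\sqrt D$. The lower bound of the lemma gives~(i).

The upper bound of the lemma gives
\[
\E\Big(\sum_vd_v\sigma_v\Big)^2\le\sum_{u,v}d_ud_v\ip{x_u}{x_v}=\Big\|\sum_vd_vx_v\Big\|^2=\sum_u\Big(d_u+D^{-1/2}\sum_{v\in N_u}d_v\Big)^2 .
\]
In the last sum, the term of $u\in H$ is $d_u^2$, and the term of $u\in L$ is at most $(d_u+\sqrt D\,d_u)^2\le4Dd_u^2\le4D^2d_u$. This proves~(ii).
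\end{proof}

\section{From random signs to modularity bounds}\label{sec:mod}

Any choice of signs splits $V$ into two sides, of volumes $m\pm\frac12\sum_vd_v\sigma_v$, and an edge $uv$ lies within a side exactly when $\sigma_u\sigma_v=1$. The score of this partition is therefore
\begin{equation}\label{eq:two}
q_\sigma(G)=\frac1{2m}\sum_{uv\in E}\sigma_u\sigma_v-\frac1{8m^2}\Big(\sum_vd_v\sigma_v\Big)^2 .
\end{equation}

\begin{prop}\label{prop:main}
Let $G$ have average degree $\bar d\ge1$, let $C>1$ and $\gamma>0$, and suppose that $L=\{v:d_v<C\bar d\}$ satisfies $\vol(L)\ge(1+\gamma)m$. Then
\[
\q(G)\ge\frac{\gamma}{\pi\sqrt{C\bar d}}-\frac{2C^2\bar d}{n}-\frac{\Delta}{2n\bar d}.
\]
\end{prop}

\begin{proof}
Take the signs of Proposition~\ref{prop:signs} with $D=C\bar d$. Every edge not inside $L$ meets $H$, and $\vol(H)\le(1-\gamma)m$, so $e(L)\ge\gamma m$. The right side of~(ii) is at most $2m(4D^2+\Delta)$. Taking expectations in~\eqref{eq:two},
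\[
\q(G)\ge\E\,q_\sigma(G)\ge\frac{\gamma}{\pi\sqrt D}-\frac{4D^2+\Delta}{4m}.
\]
Substitute $D=C\bar d$ and $m=n\bar d/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\bar d=o(n^{2/3})$ and $\Delta=o(n\sqrt{\bar d})$, then both error terms in Proposition~\ref{prop:main} are $o(\bar d^{-1/2})$.
\end{proof}

\section{Concluding remarks}

The weights can be adapted to the degrees. If $N_v$ is the full neighbourhood of $v$ and $x_v=\one_{\{v\}}+d_v^{-1/2}\one_{N_v}$ for each non-isolated vertex $v$, then $\ip{x_u}{x_v}\ge d_u^{-1/2}+d_v^{-1/2}$ on every edge, and coordinate $u$ of $\sum_vd_vx_v$ is at most $2\sqrt\Delta\,d_u$. The same computation then gives, for every graph with $m\geq1$ edges,
\[
\q(G)\ge\frac1{2\pi m}\sum_v\sqrt{d_v}-\frac{\Delta^2}{m},
\]
a counterpart of~\cite[Theorem~3.1]{AKS}.

We do not know the best constant in Theorem~\ref{t:main}, nor whether the condition on $\Delta$ can be dropped when $\bar d$ is bounded.

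\begin{thebibliography}{99}

\bibitem{AK} G.~Agarwal and D.~Kempe, Modularity-maximizing network communities via mathematical programming, arXiv:0710.2533.

\bibitem{AKS} V.~Agdur, N.~Kam\v{c}ev and F.~Skerman, Universal lower bound for community structure of sparse graphs, arXiv:2307.07271.

\bibitem{Alon} N.~Alon, On the edge-expansion of graphs, \emph{Combin. Probab. Comput.} 6 (1997), 145--152.

\bibitem{CKLMST} C.~Carlson, A.~Kolla, R.~Li, N.~Mani, B.~Sudakov and L.~Trevisan, Lower bounds for Max-Cut in $H$-free graphs via semidefinite programming, arXiv:1810.10044.

\bibitem{DD} B.~DasGupta and D.~Desai, On the complexity of Newman's community finding approach for biological and social networks, arXiv:1102.0969.

\bibitem{GW} M.~X.~Goemans and D.~P.~Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, \emph{J. ACM} 42 (1995), 1115--1145.

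\bibitem{KMM} Y.~Kawase, T.~Matsui and A.~Miyauchi, Additive approximation algorithms for modularity maximization, arXiv:1601.03316.

\bibitem{Lyons} R.~Lyons, Factors of IID on trees, \emph{Combin. Probab. Comput.} 26 (2017), 285--300.

\bibitem{MS18} C.~McDiarmid and F.~Skerman, Modularity of regular and treelike graphs, \emph{J. Complex Networks} 6 (2018), 596--619.

\bibitem{MS20} C.~McDiarmid and F.~Skerman, Modularity of Erd\H{o}s--R\'enyi random graphs, \emph{Random Structures Algorithms} 57 (2020), 211--243.

\bibitem{MS25} C.~McDiarmid and F.~Skerman, Modularity and random graphs, arXiv:2509.22066.

\bibitem{NG} M.~E.~J.~Newman and M.~Girvan, Finding and evaluating community structure in networks, \emph{Phys. Rev. E} 69 (2004), 026113.

\bibitem{OPR} L.~Ostroumova Prokhorenkova, P.~Pra{\l}at and A.~Raigorodskii, Modularity of complex networks models, arXiv:1701.03141.

\bibitem{RST} E.~R\"aty, B.~Sudakov and I.~Tomon, Positive discrepancy, MaxCut, and eigenvalues of graphs, arXiv:2311.02070.

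\bibitem{RT} E.~R\"aty and I.~Tomon, Bisection width, discrepancy, and eigenvalues of hypergraphs, arXiv:2409.15140.

\end{thebibliography}

\appendix
\section{An error term quadratic in the maximum degree}

This appendix is not needed for Theorem~\ref{t:main}. The finite form of the theorem in~\cite[Proposition~3.4]{AKS} has an error of order $(\Delta/m)^2$ where ours has $\Delta/m$, which can matter if $\gamma$ tends to zero with $n$. To recover that form as well, we borrow from~\cite{AKS} the device of pairing the vertices of largest degree.

\begin{prop}\label{prop:quad}
Under the hypotheses of Proposition~\ref{prop:main}, with $D=C\bar d$,
\begin{equation}\label{eq:quad}
\q(G)\ge\frac{\gamma}{\pi\sqrt D}-\frac{2D^2}{n}-\frac1{4\sqrt n}-\frac{\Delta^2}{8m^2}.
\end{equation}
\end{prop}

\begin{proof}
In the construction of Proposition~\ref{prop:signs}, the signs on $H$ are uniform, independent of one another, and independent of the signs on $L$. Let $s=\sqrt{2m}$, and list the set $H^+=\{v\in H:d_v\ge s\}$ as $v_1,\dots,v_r$ in non-increasing order of degree. Reset $\sigma_{v_{2i}}=-\sigma_{v_{2i-1}}$ whenever $2i\le r$. This changes the correlation within each pair from $0$ to $-1$, and changes no other correlation.

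The bound in~(i) therefore drops by at most $r/2\le\vol(H^+)/(2s)$. In~(ii), the terms of $H^+$ are replaced by $\sum_i(d_{v_{2i-1}}-d_{v_{2i}})^2$, where a missing partner has degree zero. This is at most $\Delta^2$, because the differences are non-negative and sum to at most $\Delta$. The other vertices of $H$ contribute at most $s\vol(H\setminus H^+)$. By~\eqref{eq:two},
\[
\q(G)\ge\frac{\gamma}{\pi\sqrt D}-\frac{D^2}{m}-\frac{\vol(H^+)}{4ms}-\frac{s\vol(H\setminus H^+)}{8m^2}-\frac{\Delta^2}{8m^2}.
\]
The two terms containing volumes add up to $\vol(H)/(4ms)\le1/(4s)$. Finally, $2m\ge n$.
\end{proof}

Proposition~3.4 of~\cite{AKS} assumes in addition that $\vartheta=D^{10}/n<\frac12(1-1/C)$, and states that
\begin{equation}\label{eq:aks}
\q(G)\ge\frac{0.26}{\sqrt D}\Big(\gamma-\frac{2\vartheta}{D}\Big)-\frac{\vartheta^2}{2\bar d^2}-\frac3{8\sqrt n}-\frac{\Delta^2}{m^2}.
\end{equation}
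To deduce this, note that the assumption gives $n>2C^{11}/(C-1)>57$, the minimum being at $C=1.1$. We may suppose that the right side of~\eqref{eq:aks} is positive, so that $\gamma/\sqrt D>1.44/\sqrt n$. Also $2D^2-0.52D^{17/2}$ decreases on $[1,\infty)$, and so is at most $1.48$. Hence the right side of~\eqref{eq:quad} exceeds that of~\eqref{eq:aks} by at least
\[
\Big(\frac1\pi-0.26\Big)\frac{\gamma}{\sqrt D}+\frac1{8\sqrt n}-\frac{2D^2-0.52D^{17/2}}{n}\;\ge\;\frac{0.2}{\sqrt n}-\frac{1.48}{n}\;>\;0 .
\]

\end{document}
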